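\documentclass[onecolumn,draftcls]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bo}[1]{{\bm{#1}}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\defeq}{\triangleq}

\title{Private Random Access at the Entropy Rate\\ with a Single Lookup Table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compressed sequence supports private local decoding if each source symbol can be read from a set of codeword bits that discloses that symbol and nothing more. Chandar, Tchamkerten, and Vatedka recently proved that, for stationary ergodic sources over finite alphabets, this is possible at all rates above the entropy rate, with perfect privacy and no decoding error on a set of probability tending to one. We give a short proof of their theorem, including its exponential bound for Markov sources. The encoder solves one system of linear equations, adds one-time pads, and stores one masked lookup table. The expander graphs, iterated peeling, and sumset constructions of the original proof are not needed.
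\end{abstract}

\section{Introduction}

Consider the first $n$ symbols
\[
\bo X=(X_1,\ldots,X_n)
\]
of a stationary ergodic finite-alphabet source with entropy rate $\cH$. A randomized encoder stores them as a string $\bo C$ of $\lceil nR\rceil$ bits. A user who asks for $X_i$ is shown a predetermined subset of these bits. The user must be able to compute $X_i$, and must learn nothing further about $\bo X$.

This problem was posed in~\cite{ctv23}, and memoryless sources were treated in~\cite{jvct25,ctv25}. Chandar, Tchamkerten, and Vatedka~\cite{ctv26} then proved that all rates $R>\cH$ are achievable for all stationary ergodic sources. Their proof, the only one we know of, splits $\bo X$ into a sequence of typical blocks plus a sparse error, and most of the work goes into the error. It is peeled in logarithmically many rounds, along a family of expander graphs with varying parameters, into block-sparse pieces. Each piece receives its own permuted lookup table (LUT), and a private sumset construction reassembles the pieces.

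Here we prove the same theorem without forming an error vector. Every block gets a short label, which either names a typical block or declares the block atypical. The atypical blocks are written into a small array, so that each is the sum of one prescribed cell from every row. We add one random pad to all the labels, and one to each row of the array. Since every decoder takes exactly one cell from each row, two things happen at once: what a decoder reads is uniformly distributed, and the pads it accumulates are the same as for any other decoder. A single masked LUT can therefore remove the pads, choose between the label and the array, and deliver the requested symbol.

The argument handles all finite alphabets at once. Beyond elementary counting and linear algebra, it uses only the Shannon--McMillan theorem, as ordinary source coding does. For Markov sources, a union bound takes the place of the concentration inequality invoked in~\cite{ctv26}.

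\subsection*{Related work}

\emph{Local decoding with and without privacy.}
Indexing the typical blocks and keeping the exceptions in a separate structure is the approach of Mazumdar \emph{et al.}~\cite{mcw15} to nonprivate local decoding. Paying for privacy once, by sharing a random key among all blocks, comes from~\cite{jvct25}. From~\cite{ctv26} we keep the idea of a shared LUT of which a decoder reads a whole column, and the use of Markov's inequality with a slowly growing block size. Our row masks play the role that closure under constant shifts plays there.

\emph{Retrieval structures.}
Storing prescribed values as sums of array cells is a standard technique in data structures~\cite{mwhc96,ckrt04,dp08}, and is closely related to coding for memories with defective cells~\cite{kt74}. We obtain the required linear independence from Varshamov's greedy argument~\cite{varshamov57}.

\emph{Secure computation.}
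A randomly shifted and masked truth table, opened at one entry by revealing one mask, underlies the protocol of Feige, Kilian, and Naor~\cite{fkn94} for general functions; see also~\cite{ikmop13}. Offering two randomized cells per input bit, of which exactly one is read, is likewise a classical device~\cite{kilian88}. None of these tools is new. Our contribution is the observation that a retrieval array padded row by row lets one such table serve all blocks, typical or not.

\subsection*{Paper organization}

The definitions and the theorem appear in Section~\ref{sec:prelim}, and the complete proof in Section~\ref{sec:proof}. Section~\ref{sec:few}, which is not needed for the theorem, describes a variant whose decoders read very few bits. Section~\ref{sec:concl} concludes.

\section{Preliminaries and main result}\label{sec:prelim}

The model is that of~\cite{ctv26}. We write $[n]=\{1,\ldots,n\}$, take logarithms in base two, and denote the binary entropy function by $h_B$.

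\begin{definition}[Locally decodable code]\label{def:code}
A rate-$R$ \emph{locally decodable code} of length $n$ over a finite alphabet $\cX$ is given by:
\begin{itemize}
\item a distribution $P_{\bo C|\bo x}$ on codewords $\bo C\in\{0,1\}^{\lceil nR\rceil}$ for every $\bo x\in\cX^n$;
\item fixed sets $\cI_1,\ldots,\cI_n$ of codeword positions, and functions $f_i:\{0,1\}^{|\cI_i|}\to\cX$.
\end{itemize}
Decoder $i$ observes the restriction $\bo C_{\cI_i}$ of $\bo C$ to $\cI_i$, and outputs $f_i(\bo C_{\cI_i})$.
\end{definition}

\begin{definition}[Zero-error privately decodable set]
We call $\cS\subseteq\cX^n$ \emph{zero-error privately decodable at rate $R$} if some rate-$R$ locally decodable code has the following two properties for all $i\in[n]$:
\begin{itemize}
\item if $\bo x\in\cS$ is encoded, then $f_i(\bo C_{\cI_i})=x_i$ with probability one;
\item if $\bo x,\bo x'\in\cS$ and $x_i=x_i'$, then $P_{\bo C_{\cI_i}|\bo x}=P_{\bo C_{\cI_i}|\bo x'}$.
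\end{itemize}
\end{definition}

The result to be proved is the following.

\begin{theorem}[{\cite[Theorem~1]{ctv26}}]\label{main}
Suppose that $\{X_i\}_{i\geq1}$ is stationary and ergodic, takes values in a finite alphabet $\cX$, and has entropy rate $\cH$. If $R>\cH$, then there are sets $\cS_n\subseteq\cX^n$, zero-error privately decodable at rate $R$, with
\[
\Pr(\bo X\in\cS_n)=1-o(1).
\]
If in addition the source is Markov of finite order, then one can achieve
\[
\Pr(\bo X\in\cS_n)\geq1-e^{-cn}
\]
for a constant $c>0$ and all large enough $n$.
\end{theorem}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

There are three steps:
\begin{itemize}
\item Section~\ref{sec:array} describes a sequence with few atypical blocks by labels and an array, with no regard for privacy.
\item Section~\ref{sec:lut} makes this description private.
\item Sections~\ref{sec:ergodic} and~\ref{sec:markov} choose the parameters and bound the probability of having many atypical blocks.
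\end{itemize}

Fix an integer $\kappa\geq1$ with $2^\kappa\geq|\cX|$, and regard $\cX$ as a subset of $\cG\defeq\F^\kappa$. Symbols and blocks are then bit strings, which we add modulo two. Given a block size $b\leq n$, let $m\defeq\lfloor n/b\rfloor$, and cut $\bo x\in\cX^n$ into consecutive blocks $y_1,\ldots,y_m\in\cX^b$ followed by fewer than $b$ leftover symbols. Given a set $\cT\subseteq\cX^b$, whose members we call \emph{typical}, and $0<\delta\leq1/2$, define
\[
\cS_n(\cT,\delta)\defeq\bigl\{\bo x\in\cX^n:\ y_j\notin\cT\text{ for at most }\delta m\text{ indices }j\bigr\}.
\]

\subsection{Labels and array}\label{sec:array}

\begin{lemma}[Retrieval array]\label{lem:array}
Let $r\defeq\lfloor mh_B(\delta)\rfloor+1$. There are bits $a_{jt}$, $j\in[m]$, $t\in[r]$, with the following property. For any $\cA\subseteq[m]$ with $|\cA|\leq\delta m$ and any values $y_j\in\cG^b$, $j\in\cA$, some array $z:[r]\times\{0,1\}\to\cG^b$ satisfies
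\begin{equation}\label{eq:retrieve}
\sum_{t=1}^r z(t,a_{jt})=y_j,\qquad j\in\cA.
\end{equation}
\end{lemma}

\begin{proof}
Pick the vectors $\bo a_j=(a_{j1},\ldots,a_{jr})\in\F^r$ one after another, each different from every sum of at most $\delta m$ earlier vectors, the empty sum included. This is possible because the number of such sums is at most
\[
\sum_{0\leq s\leq\delta m}\binom ms\leq2^{mh_B(\delta)}<2^r.
\]
The vectors $\bo a_j$, $j\in\cA$, are then linearly independent. Hence the system $\sum_t a_{jt}v_t=y_j$, $j\in\cA$, has full row rank, and has a solution $v_1,\ldots,v_r\in\cG^b$. Set $z(t,0)=0$ and $z(t,1)=v_t$.
\end{proof}

The bits $a_{jt}$ are fixed as part of the code. So is a labeling
\[
\lambda:\cX^b\to\F^\ell,\qquad \ell\defeq\lceil\log(|\cT|+1)\rceil,
\]
which gives distinct nonzero labels to the typical blocks and the label $0$ to all others. On the set of \emph{addresses} $\cD\defeq\F^\ell\times\cG^b$, define $\varphi:\cD\to\cG^b$ by
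\[
\varphi(u,v)\defeq
\begin{cases}
y&\text{if }u=\lambda(y)\text{ for some }y\in\cT,\\
v&\text{otherwise.}
\end{cases}
\]
Let $\varphi_p$ denote the $p$th symbol of $\varphi$, for $p\in[b]$.

For each $\bo x\in\cS_n(\cT,\delta)$, fix an array $z$ that satisfies~\eqref{eq:retrieve} with $\cA=\{j:y_j\notin\cT\}$, and give block $j$ the address
\[
d_j\defeq\Bigl(\lambda(y_j),\ \sum_{t=1}^r z(t,a_{jt})\Bigr).
\]
A typical block is named by the first component of its address, and an atypical block equals the second. Thus
\begin{equation}\label{eq:address}
\varphi(d_j)=y_j\qquad\text{for all }j\in[m].
\end{equation}

\subsection{Masked LUT}\label{sec:lut}

\begin{proposition}[Private compression with few atypical blocks]\label{prop:code}
The set $\cS_n(\cT,\delta)$ is zero-error privately decodable at any rate
\begin{equation}\label{eq:rate}
R\geq\frac{\ell+\kappa}{b}+2\kappa h_B(\delta)+\frac{\kappa b\,(2^{\ell+\kappa b}+3)}{n}.
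\end{equation}
\end{proposition}

\begin{proof}
Sequences outside $\cS_n(\cT,\delta)$ are encoded arbitrarily. Fix $\bo x\in\cS_n(\cT,\delta)$.

\emph{Encoding.}
Draw pads $U_0\in\F^\ell$ and $U_1,\ldots,U_r\in\cG^b$, and a mask $V(d)\in\cG$ for every $d\in\cD$, all independent and uniform. Put
\[
U\defeq(U_0,\ U_1+\cdots+U_r)\in\cD.
\]
The codeword lists, in a fixed order,
\begin{align*}
\text{the padded labels}&& L_j&\defeq\lambda(y_j)+U_0,&& j\in[m],\\
\text{the padded array}&& Z(t,a)&\defeq z(t,a)+U_t,&& t\in[r],\ a\in\{0,1\},\\
\text{the LUT}&& W(d,p)&\defeq\varphi_p(d-U)+V(d),&& d\in\cD,\ p\in[b],\\
\text{one mask per block}&& M_j&\defeq V(d_j+U),&& j\in[m].
\end{align*}
The leftover symbols are appended uncoded. Their decoders read them directly, which is error-free and private.

\emph{Decoding.}
Let $x_i$ be the $p$th symbol of block $j$. Decoder $i$ reads $M_j$ together with
\[
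O\defeq\Bigl(L_j,\ \bigl(Z(t,a_{jt})\bigr)_{t\in[r]},\ \bigl(W(d,p)\bigr)_{d\in\cD}\Bigr).
\]
These positions depend only on $i$. From $O$ it computes
\[
D\defeq\Bigl(L_j,\ \sum_{t=1}^r Z(t,a_{jt})\Bigr)=d_j+U,
\]
and it outputs
\begin{equation}\label{eq:decode}
W(D,p)-M_j=\varphi_p(d_j)=x_i,
\end{equation}
where the last equality is~\eqref{eq:address}.\footnote{On observations for which $W(D,p)-M_j\notin\cX$, let $f_i$ output any fixed letter.}

\emph{Privacy.}
The strings $L_j,Z(1,a_{j1}),\ldots,Z(r,a_{jr})$ are $U_0,U_1,\ldots,U_r$ shifted by constants, so they are jointly uniform. Given $U_0,\ldots,U_r$, the column $(W(d,p))_{d\in\cD}$ is $(V(d))_{d\in\cD}$ shifted by a constant vector, so it is uniform too. Therefore $O$ is a uniformly random bit string, whatever $\bo x$ is. By~\eqref{eq:decode}, the rest of the observation is $M_j=W(D,p)-x_i$, a fixed function of $O$ and $x_i$. The distribution of $(O,M_j)$ is thus determined by $x_i$.

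\emph{Rate.}
The number of stored bits is at most
\[
\underbrace{m(\ell+\kappa)}_{\text{labels and masks}}
+\underbrace{2r\kappa b}_{\text{array}}
+\underbrace{\kappa b\,2^{\ell+\kappa b}}_{\text{LUT}}
+\underbrace{\kappa b}_{\text{leftover}}.
\]
Since $mb\leq n$ and $r\leq mh_B(\delta)+1$, this is at most $nR$ under~\eqref{eq:rate}. Unread zeros bring the length up to $\lceil nR\rceil$.
\end{proof}

\begin{remark}
The zero column of the array in Lemma~\ref{lem:array} is what allows a single LUT. Without it, the decoders of block $j$ would add up only the rows with $a_{jt}=1$, and their total pad $\sum_t a_{jt}U_t$ would vary with $j$. Note also that no decoder tests whether its block is typical. That test is built into $\varphi$, and is carried out by the encoder when it fills the LUT.
\end{remark}

\subsection{Ergodic sources}\label{sec:ergodic}

We use the asymptotic equipartition property in the following form.

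\begin{lemma}[Shannon--McMillan~\cite{mcmillan53}]\label{lem:aep}
For a stationary ergodic finite-alphabet source with entropy rate $\cH$, let $P_b$ be the distribution of $(X_1,\ldots,X_b)$. Then $-\frac1b\log P_b(X_1,\ldots,X_b)\to\cH$ in probability as $b\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}, first claim]
Let $\varepsilon\defeq(R-\cH)/4$, and fix $\delta\in(0,1/2]$ with $2\kappa h_B(\delta)\leq\varepsilon$. Define
\[
\cT_b\defeq\bigl\{y\in\cX^b:P_b(y)\geq2^{-b(\cH+\varepsilon)}\bigr\},
\qquad
\eta_b\defeq1-P_b(\cT_b).
\]
By Lemma~\ref{lem:aep}, $\eta_b\to0$. Also $|\cT_b|\leq2^{b(\cH+\varepsilon)}$, so that $\ell\leq b(\cH+\varepsilon)+2$. Suppose that
\begin{equation}\label{eq:range}
\frac{\kappa+2}{\varepsilon}\leq b\leq\sqrt{\log n}.
\end{equation}
The three terms in~\eqref{eq:rate} are then at most $\cH+2\varepsilon$, $\varepsilon$, and $2^{O(\sqrt{\log n})}/n=o(1)$, respectively. By Proposition~\ref{prop:code}, for all large $n$ and every $b$ satisfying~\eqref{eq:range}, the set
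\[
\cS_n\defeq\cS_n(\cT_b,\delta)
\]
is zero-error privately decodable at rate $R$. For the finitely many remaining $n$, let $\cS_n$ be empty.

Take $b=\lfloor\sqrt{\log n}\rfloor$. By stationarity, the expected number of atypical blocks of $\bo X$ is $m\eta_b$, and Markov's inequality gives
\[
\Pr(\bo X\notin\cS_n)\leq\frac{\eta_b}{\delta}=o(1).\qedhere
\]
\end{proof}

\subsection{Markov sources}\label{sec:markov}

\begin{proof}[Proof of Theorem~\ref{main}, second claim]
We use the same sets $\cS_n(\cT_b,\delta)$, now with a constant block size. Let the source be Markov of order $k\geq1$, and let $\pi$ be the smallest nonzero value of $P_k$. Fix $b\geq\max\{k,(\kappa+2)/\varepsilon\}$ so large that
\[
\eta_b/\pi\leq4^{-1/\delta}.
\]
Then~\eqref{eq:range} holds for all large $n$.

Let $Y_1,\ldots,Y_m$ be the blocks of $\bo X$. For $j\geq2$, condition on any value of $(Y_1,\ldots,Y_{j-1})$ that has positive probability. By the Markov property, this has the same effect on $Y_j$ as conditioning on its last $k$ symbols alone, an event of probability at least $\pi$. Hence
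\[
\Pr(Y_j\notin\cT_b\mid Y_1,\ldots,Y_{j-1})\leq\eta_b/\pi\leq4^{-1/\delta},
\]
and the same bound holds trivially for $j=1$. By the chain rule, any given collection of more than $\delta m$ blocks is entirely atypical with probability at most $4^{-m}$. There are at most $2^m$ such collections, so
\[
\Pr(\bo X\notin\cS_n)\leq2^m4^{-m}\leq2^{-n/(2b)},
\]
where we used $m\geq n/(2b)$. The claim follows with $c=(\ln2)/(2b)$.
\end{proof}

\section{Private decoding from few codeword bits}\label{sec:few}

Theorem~\ref{main} places no limit on $|\cI_i|$, and our decoders read half of the array, a small constant fraction of the codeword. The decoders of~\cite{ctv26} read fewer bits, their longest LUT columns in the sparse-error code having length of order $n^{1/3}$. This drawback disappears if Lemma~\ref{lem:array} is replaced by a version with four long rows, in the style of~\cite{mwhc96,ckrt04,dp08}.

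\begin{lemma}[Four-row retrieval array]\label{lem:four}
Let $g\defeq\lceil3\sqrt\delta\,m\rceil$. The conclusion of Lemma~\ref{lem:array} holds with $r=4$, indices $a_{jt}\in[g]$, and arrays $z:[4]\times[g]\to\cG^b$.
\end{lemma}

\begin{proof}
View the left side of~\eqref{eq:retrieve} as a linear form over $\F$ in the $4g$ cells, one form for each $j\in[m]$. It suffices that no nonempty set of at most $\delta m$ forms sums to zero. Choose the $a_{jt}$ independently and uniformly. A given set of $s$ forms sums to zero only if, for each of the four rows $t$, its indices $j$ can be split into pairs with equal $a_{jt}$. There are at most $s^{s/2}$ pairings, and each succeeds in a given row with probability $g^{-s/2}$. The probability that some set sums to zero is therefore at most
\[
\sum_{1\leq s\leq\delta m}\binom ms\Bigl(\frac sg\Bigr)^{2s}
\leq\sum_{1\leq s\leq\delta m}\Bigl(\frac{ems}{g^2}\Bigr)^{s}
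\leq\sum_{s\geq1}\Bigl(\frac e9\Bigr)^s<1.\qedhere
\]
\end{proof}

\begin{corollary}[Few accessed bits]\label{cor:few}
For any function $\omega(n)\to\infty$, the first claim of Theorem~\ref{main} holds with $\max_i|\cI_i|\leq\omega(n)$ for all large $n$. The second claim holds with $\max_i|\cI_i|$ bounded independently of $n$.
\end{corollary}

\begin{proof}
Use the array of Lemma~\ref{lem:four} in the proof of Proposition~\ref{prop:code}, again with one pad per row. Decoding and privacy are unchanged. The array now occupies $4g\kappa b\leq12\kappa\sqrt\delta\,n+4\kappa b$ bits, so the rate estimate of Section~\ref{sec:ergodic} remains valid if $\delta\in(0,1/2]$ is chosen with $12\kappa\sqrt\delta\leq\varepsilon$. A decoder reads at most
\[
\ell+4\kappa b+\kappa2^{\ell+\kappa b}+\kappa=2^{O(b)}
\]
bits. In Section~\ref{sec:markov}, $b$ is constant. In Section~\ref{sec:ergodic}, any $b=b(n)\to\infty$ satisfying~\eqref{eq:range} will do, however slowly it grows.
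\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Private compression at the entropy rate requires no separate private code for sparse errors. It is enough to have a nonprivate description in which every decoder reads one cell from each of several rows, and combines these cells into a short address by addition and concatenation. One pad per row and one masked LUT then provide exact privacy, at the price of the table and one extra symbol per block.

The privacy obtained here, as in Theorem~\ref{main}, concerns one local observation at a time. The pads are reused, so two observations from different blocks reveal the difference of their labels. Our construction therefore does not address the question, raised in~\cite{ctv26}, of privately recovering arbitrary sets of symbols at the entropy rate.

\end{document}
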